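\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KS}{d_{\mathrm{K}}}

\begin{document}
\title{Universality in Computational Polarization:\\ Exact Convergence Rates and Non-Gaussian Limit Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computational polarization turns $N$ workers with random runtimes into virtual workers whose runtime distributions approach Dirac measures. Pilanci proved this limit, observed that the polarized distributions look Gaussian, and asked for a description of their universal behavior. We give such a description. For every base distribution with finite mean, the $L_p$ distance to the Dirac limit is almost surely at most $N^{-\gamma/p+o(1)}$, where $\gamma=1-1/(2\ln 2)$, with equality whenever there is a density. We also find the joint limit law of the location, width and shape of a random virtual worker. The limiting shapes do not depend on the base distribution, and they form a Cantor set of distributions with entire distribution functions. None of them is Gaussian, or even symmetric, and almost all have tails $\exp(-|x|^{1/(2\gamma)+o(1)})$. Under a classical smoothness condition, we prove a total variation bound of optimal order for each individual virtual worker and determine exactly which indices are universal.
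\end{abstract}

\section{Introduction}
A distributed computation that waits for all of its workers is as slow as the slowest one. Coded computation adds redundant tasks so that the stragglers can be ignored \cite{lee}. Computational polarization, introduced by Pilanci \cite{pilanci}, does this with the recursive construction of polar codes \cite{arikan}. It replaces two workers by two virtual workers, which finish at the minimum and at the maximum of the two runtimes, and repeats this step $n$ times on $N=2^n$ workers.

The main limit theorem of \cite{pilanci} says that the runtime of a virtual worker becomes deterministic. Along a random path of the recursion, its distribution converges almost surely to a Dirac measure whose location is drawn from the base distribution. This is a law of large numbers, and it leaves open the size and the law of the fluctuations. The plots in \cite{pilanci} show bell-shaped curves for different base distributions. That paper points out their resemblance to the Gaussian and poses their universality as an open problem. In this paper we solve that problem.

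\subsection{Overview of Our Results}
Theorem~\ref{thm:main} strengthens the Dirac limit theorem to a second-order limit theorem under the same hypothesis, a finite mean. The width of a random virtual worker is $N^{-\gamma}$ up to a log-normal factor, where
\[
\gamma:=1-\frac{1}{2\ln 2}=0.2786\ldots
\]
Its location, width and shape are asymptotically independent. The first bits of the index determine the location, and the last bits determine the shape.

Theorem~\ref{thm:laws} describes the shapes. There is one law $G_\omega$ for each left-infinite binary word $\omega$, and different words give laws that differ even after rescaling. All of them stay a fixed distance away from the symmetric distributions. Almost all have tail exponent $1/(2\gamma)=1.794\ldots$, which is close to the Gaussian value $2$.

Theorem~\ref{thm:every} passes from almost every index to every index. For smooth base distributions it bounds the total variation distance to $G_\omega$, and the bound has the optimal order for each index. Universality holds if and only if the numbers of zeros and of ones in the index both diverge. The remaining indices are described by one more parameter. Finally, Theorem~\ref{thm:hetero} shows that the same laws appear when the workers have different, randomly drawn, runtime distributions.

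\subsection{Prior Work}
At a fixed time, the process is the polarization process of an erasure channel \cite{arikan,at}. Hassani, Alishahi and Urbanke \cite{hau2,hau} showed that almost every path has a uniformly distributed threshold. They also showed that the expected logarithm of the length of the transition interval is $-(\gamma+o(1))\ln N$. Thus the constant $\gamma$, and the method of iterating the inverse maps, come from their work. The fraction of unpolarized channels is measured by the scaling exponent \cite{hau,mhu}, which Fathollahi and Mondelli \cite{fm} used to bound the mean overall runtime. Earlier, Leighton and Plaxton \cite{lp} proved polynomial concentration for most outputs of the same min--max network, measuring distances in log-odds as we do. That every index has a sharp threshold was shown by Ordentlich and Roth \cite{or}; see also the general theorem of Friedgut and Kalai \cite{fk}. These works do not identify the shape of the transition.

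Limit shapes are known for special indices. Constant words lead to classical extreme value theory \cite{dhf}. Alternating words give minimax trees, whose limit law was found by Ali Khan, Devroye and Neininger \cite{adn}, and Martin and Stasi\'nski \cite{ms} treated Galton--Watson trees. In these cases a single map is iterated. Our laws $G_\omega$ are analogues, for an arbitrary sequence of maps, of the Poincar\'e function of a repelling fixed point. Rescaling along backward orbits is a familiar construction in complex dynamics \cite{lm}, and we control it by the standard distortion method of one-dimensional dynamics \cite{dmvs}. The difficulty is that our maps do not contract uniformly. Lemma~\ref{lem:drift} overcomes this for all words at once.

\subsection{Notation}
The letters $C,c$ denote positive absolute constants that may change from line to line, and $\jb{x}:=2+|x|$. We write $\TV$ and $\KS$ for the total variation and Kolmogorov distances between laws, and apply them also to random variables. Two laws have the same \emph{type} if they differ by an increasing affine map. A law is \emph{symmetric} if it is invariant under reflection about some point.

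For a binary word $b$, let $\nu(b)$ be the smaller of its number of zeros and its number of ones, and let $r(b)$ be the number of occurrences of $10$ as two consecutive bits. Juxtaposition of words is concatenation. Left-infinite words $\omega=\cdots\omega_{-1}\omega_0$ carry the product topology and the fair coin measure.

For a $C^2$ function $\psi:\R\to\R$ with $\psi'>0$, put
\[
\widehat\psi:=\frac{\psi-\psi(0)}{\psi'(0)},\qquad \cN\psi:=\frac{\psi''}{\psi'}.
\]
We call $\psi$ \emph{normalized} if $\psi=\widehat\psi$. We will use the identities
\begin{equation}\label{eq:chain}
\cN(\psi\circ g)=(\cN\psi\circ g)\,g'+\cN g,\qquad
\widehat\psi(x)=\int_0^x\exp\Big(\int_0^s\cN\psi\Big)\,ds .
\end{equation}

\section{Preliminaries}
\subsection{Problem Setting}
The runtimes of the $N=2^n$ workers are independent and nonnegative, with cumulative distribution function (CDF) $F$. The maximum and the minimum of two independent runtimes have CDFs $\pi_1\circ F$ and $\pi_0\circ F$, where
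\[
\pi_1(y)=y^2,\qquad \pi_0(y)=2y-y^2 .
\]
Hence the virtual worker with index $b=b_1\cdots b_n$ has a runtime $T_b$ with CDF
\[
F_b=P_b\circ F,\qquad P_b:=\pi_{b_n}\circ\cdots\circ\pi_{b_1}.
\]
Its median is $m_b:=F_b^{-1}(1/2)$, where $F^{-1}(u):=\inf\{t:F(t)\ge u\}$. When $b_1,b_2,\ldots$ are independent fair bits, we replace the subscript $b_1\cdots b_n$ by $n$.

Theorem~1 of \cite{pilanci} states that if $F$ has finite mean, then $\|F_n-F_\infty\|_{L_p}\to0$ almost surely for $1<p<\infty$. Here $F_\infty(t)=1[t\ge t^*]$, and $t^*$ is a random variable with CDF $F$.

\subsection{Logit Coordinates}
Let $\Lambda(x)=1/(1+e^{-x})$, and let $X$ be a random variable with CDF $\Lambda$, independent of the bits. The maps $h_i:=\Lambda^{-1}\circ\pi_i\circ\Lambda$ are increasing bijections of $\R$. They satisfy $h_0(x)=-h_1(-x)$ and
\begin{equation}\label{eq:h}
\begin{gathered}
h_1(x)=x-\ln(2+e^{-x})=2x-\ln(1+2e^x),\\
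h_1'(x)=1+\frac1{1+2e^x}=\frac{2}{1+\Lambda(x)}\in(1,2),\qquad |h_1''(x)|\le 2e^{-|x|}.
\end{gathered}
\end{equation}
Put $g_i:=h_i^{-1}$, $g_b:=g_{b_1}\circ\cdots\circ g_{b_n}$ and $\varphi:=F^{-1}\circ\Lambda$. Since $P_b\circ\Lambda\circ g_b=\Lambda$, we have
\begin{equation}\label{eq:rep}
T_b\stackrel{d}{=}\varphi(g_b(X)),\qquad m_b=\varphi(g_b(0)).
\end{equation}
The base distribution enters only through $\varphi$. We define the \emph{width} of the index $b$, and its uniform version, by
\[
\delta_b:=g_b'(0),\qquad \bar\delta_b:=\sup_x g_b'(x)\le1 .
\]
Note also that $|g_i(0)|<1$, because $h_1(0)<0<h_1(1)$.

\section{Construction of the Universal Laws}
\subsection{One Step Estimate}
A polarization step either expands distances by a definite factor or moves a point toward the origin. The following inequality combines the two effects.

\begin{lemma}\label{lem:drift}
Let $V(x):=22+2|x|$. Then $V(h_i(x))+1\le h_i'(x)V(x)$ for $i\in\{0,1\}$ and all $x\in\R$.
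\end{lemma}
\begin{proof}
By symmetry let $i=1$. If $x\ge1$, then $0<h_1(x)\le x-\ln2$, and the claim follows from $2\ln2>1$. If $0\le x\le1$, then $|h_1(x)|\le\ln3$. The left side is then below $25.2$, and the right side is at least $22(1+1/(1+2e))>25.4$.

If $x<0$, then $|h_1(x)|\le2|x|+\ln3$, so the left side is below $25.2+4|x|$. Here $h_1'(x)\ge4/3$ and $h_1'(x)|x|\ge(2-2e^x)|x|\ge2|x|-2/e$. So the right side is at least $88/3-4/e+4|x|>27+4|x|$.
\end{proof}

\subsection{Recursive Estimates}
\begin{lemma}\label{lem:rec}
There is an absolute constant $C_0$ such that, for every word $b$ of length $n$ and every $x\in\R$,
\begin{align}
\frac{g_b'(x)}{V(g_b(x))}&\le\frac1{n+V(x)},\label{eq:contract}\\
|\cN g_b(x)|&\le \frac{C_0}{V(x)},\label{eq:regular}\\
2^{-\nu(b)-1}\le\delta_b\le\bar\delta_b&\le\min\Big\{\Big(\frac23\Big)^{r(b)},\ \frac{24}{22+\nu(b)}\Big\}.\label{eq:width}
\end{align}
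\end{lemma}
\begin{proof}
Let $x_0=g_b(x)$, $x_k=h_{b_k}(x_{k-1})$ and $a_k=h_{b_k}'(x_{k-1})>1$. Then $x_n=x$ and $1/g_b'(x)=a_1\cdots a_n$. Lemma~\ref{lem:drift} gives $k+V(x_k)\le a_k(k-1+V(x_{k-1}))$, and iterating this proves \eqref{eq:contract}.

We prove \eqref{eq:regular} by induction, with $C_0=8\sup_y e^{-|y|}V(y)^2$. It is trivial for the empty word. If it holds for $b$ and $x=h_i(y)$, then \eqref{eq:chain}, \eqref{eq:h} and Lemma~\ref{lem:drift} give
\[
|\cN g_{bi}(x)|\le\frac{C_0}{h_i'(y)V(y)}+\frac{|h_i''(y)|}{h_i'(y)^2}\le\frac{C_0}{V(x)+1}+2e^{-|y|}.
\]
This is at most $C_0/V(x)$, since $V(x)(V(x)+1)\le4V(y)^2$.

If $b_kb_{k+1}=10$ and $y=\Lambda(x_{k-1})$, then $a_ka_{k+1}=4/((1+y)(2-y^2))$. The denominator is largest at $y=(\sqrt7-1)/3$, where it is below $8/3$. Occurrences of $10$ do not overlap, so $\bar\delta_b\le(2/3)^{r(b)}$.

Next, let $k$ be the first index with $|x_k|\le1$, or $k=n$ if there is none. Both maps $h_i$ preserve the sign of points outside $[-1,1]$. So $x_0,\ldots,x_{k-1}$ have the same sign, which by symmetry we take to be negative. Each of the $j$ ones among $b_1,\ldots,b_k$ then contributes a factor of at least $4/3$. Applying \eqref{eq:contract} to the remaining bits gives
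\[
a_1\cdots a_n\ge\Big(\frac43\Big)^j\,\frac{n-k+22}{24}\ge\frac{j+n-k+22}{24}\ge\frac{\nu(b)+22}{24}.
\]

Finally, $y\pi_1'(y)/\pi_1(y)=2$ and $y\pi_0'(y)/\pi_0(y)\le1$. So $yP_b'(y)/P_b(y)\le2^{n_1}$, where $n_1$ is the number of ones in $b$. At $y=P_b^{-1}(1/2)$ this gives $1/\delta_b=4y(1-y)P_b'(y)\le2^{n_1+1}$. By symmetry the same bound holds with the number of zeros.
\end{proof}

Call a $C^2$ function $\psi$ with $\psi'>0$ \emph{regular} if $|\cN\psi|\le C_0/V$. Integrating this inequality shows that a regular function satisfies
\begin{equation}\label{eq:poly}
\jb{x}^{-C}\le\widehat\psi\,'(x)\le\jb{x}^{C}\qquad\text{for all }x .
\end{equation}

\begin{prop}\label{prop:limit}
Let $\omega$ be a left-infinite word, and let $v$ be its suffix of length $k$. As $k\to\infty$, the functions $\widehat g_v$ converge locally uniformly, with two derivatives, to a regular normalized bijection $\Gamma_\omega:\R\to\R$. For every $k\ge1$,
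\begin{equation}\label{eq:cauchy}
|\cN\Gamma_\omega-\cN g_v|\le\frac{C_0\,g_v'}{V\circ g_v}\le\frac{C_0}{k}.
\end{equation}
Moreover, if $\omega=\omega'v$, then
\begin{equation}\label{eq:factor}
\Gamma_\omega=H\circ g_v,\qquad H(g_v(0))=0,\qquad H'(g_v(0))=1/\delta_v,
\end{equation}
where $H$ is $\Gamma_{\omega'}$ followed by an increasing affine map.
\end{prop}
\begin{proof}
For every finite word $w$, we have $\cN g_{wv}-\cN g_v=(\cN g_w\circ g_v)g_v'$. By \eqref{eq:contract} and \eqref{eq:regular}, this difference obeys the bounds in \eqref{eq:cauchy}. Thus $\cN g_v$ converges uniformly, and \eqref{eq:chain} gives the limit $\Gamma_\omega$. Normalizing $g_{wv}=g_w\circ g_v$ and letting $w$ run through the suffixes of $\omega'$ gives \eqref{eq:factor}.

To see that $\Gamma_\omega$ is onto, put $y=g_v(0)$. If $|z-y|\le V(y)/4$, then $V(z)\ge V(y)/2$, so regularity of $H$ gives $H'(z)\ge c/\delta_v$. The range of $H$, which is the range of $\Gamma_\omega$, therefore contains the interval about $0$ of radius $cV(y)/\delta_v\ge ck$. This holds for every $k$.
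\end{proof}

We define the \emph{universal law} $G_\omega:=\Lambda\circ\Gamma_\omega^{-1}$, which is the CDF of $\Gamma_\omega(X)$. It has median $0$ and does not depend on $F$.

\section{Limiting Distributions}
\subsection{Second-order Limit of the Functional Process}
We can now state the refinement of the Dirac limit theorem. For $\kappa=0$, we interpret $G_\omega(\cdot/\kappa)$ as the unit step at $0$.

\begin{theorem}[Second-order runtime distribution]\label{thm:main}
There is an absolute constant $\sigma>0$ with the following property. For every base distribution $F$ with finite mean, there is a random variable $\kappa\in[0,\infty)$ such that (i) and (ii) hold. If $F$ has a density, then $\kappa=F(t^*)(1-F(t^*))/F'(t^*)>0$ almost surely.
\begin{enumerate}
\item[(i)] Almost surely $\delta_n=N^{-\gamma+o(1)}$, and for all $p\in[1,\infty)$ and all large $n$,
\[
c\,4^{-p}\kappa\,\delta_n\le\|F_n-F_\infty\|_{L_p}^p\le\delta_n(\ln n)^C .
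\]
\item[(ii)] As $n\to\infty$,
\[
\Big((t^*,\kappa),\ \frac{\ln\delta_n+\gamma\ln N}{\sigma\sqrt n},\ F_n(m_n+\delta_n\,\cdot\,)\Big)\xrightarrow{d}\big((t^*,\kappa),\ Z,\ G_\Omega(\,\cdot\,/\kappa)\big).
\]
Here $Z$ is standard normal, $\Omega$ is a random word of fair bits, and $(t^*,\kappa)$, $Z$, $\Omega$ are independent. CDFs are compared in the $L_1$ distance, so the convergence also holds in every $L_p$ with $1\le p<\infty$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofs}.

\begin{remark}
Suppose that $F$ has a density. Then $\|F_n-F_\infty\|_{L_p}=N^{-\gamma/p+o(1)}$ almost surely, and $\ln\|F_n-F_\infty\|_{L_p}^p$ obeys the same central limit theorem as $\ln\delta_n$. Since $|F_{n+1}-F_n|=F_n(1-F_n)$, part (ii) also gives $\|F_{n+1}-F_n\|_{L_p}=N^{-\gamma/p+o(1)}$ in probability. So the stretched exponential decay that holds at a fixed time \cite{at} does not extend to $L_p$ norms, contrary to the second assertion of \cite[Theorem~10]{pilanci} (arXiv version). The reason is that the exceptional event depends on the time.
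\end{remark}

\subsection{Structure of the Limit Laws}
\begin{theorem}[The universal laws]\label{thm:laws}
The laws $G_\omega$ have the following properties.
\begin{enumerate}
\item[(i)] Each $G_\omega$ extends to an entire function whose critical values lie in $\{0,1\}$. The two constant words give the Gumbel type and its reflection.
\item[(ii)] If $\omega$ and $\omega'$ share their last $k\ge1$ bits, then $\TV(G_\omega,G_{\omega'})\le C/k$. Distinct words give laws of distinct types. In particular, $\{G_\omega\}$ is a Cantor set.
\item[(iii)] There is an absolute constant $c>0$ such that every $G_\omega$ is at Kolmogorov distance at least $c$ from every symmetric law, and hence from every Gaussian law.
\item[(iv)] For almost every $\omega$, as $x\to\infty$,
\[
G_\omega(-x)=\exp\big(-x^{1/(2\gamma)+o(1)}\big),\qquad 1-G_\omega(x)=\exp\big(-x^{1/(2\gamma)+o(1)}\big).
\]
\end{enumerate}
\end{theorem}

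The proof, in Section~\ref{sec:proofs}, reads the bits of $\omega$ from the multiplicities of complex zeros. Reflection complements every bit, so no $G_\omega$ can equal its own reflection.

\section{Convergence Rate for Every Virtual Worker}
\subsection{Non-asymptotic Analysis}
A statement about every index requires some smoothness of $F$ at every point. Assume that $F$ is continuous, and that it is $C^2$ with $F'>0$ on the interval where $0<F<1$. Assume also that on this interval
\begin{equation}\label{eq:cr}
\alpha(t):=\frac{d}{dt}\,\frac{F(t)(1-F(t))}{F'(t)}\qquad\text{satisfies}\qquad A:=\sup_t|\alpha(t)|<\infty .
\end{equation}
This is the condition of Cs\"org\H{o} and R\'ev\'esz \cite{cr}. The existence of limits of $\alpha$ at the two ends of the interval is the von Mises condition of extreme value theory \cite{dhf}. The uniform, shifted exponential and Pareto distributions satisfy both.

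Define the standardized runtime $\widehat T_b:=4F_b'(m_b)(T_b-m_b)$. Let $E_\beta(x):=(e^{\beta x}-1)/\beta$, with $E_0(x):=x$.

\begin{theorem}[Universality for every index]\label{thm:every}
Assume \eqref{eq:cr}. For each word $b$, let $\omega(b)$ be any left-infinite word that ends in $b$.
\begin{enumerate}
\item[(i)] For every $b$, we have $\TV(\widehat T_b,G_{\omega(b)})\le C(1+A)\,\delta_b$.
\item[(ii)] This order is optimal for every $b$. Let $T_b'$ and $T_b''$ arise from the base CDFs $t^2/(1+t^2)$ and $t^3/(1+t^3)$, which satisfy \eqref{eq:cr}. Then $\KS(aT_b'+a',T_b'')\ge c\,\delta_b$ for all $a>0$ and $a'\in\R$.
\item[(iii)] Suppose that $\alpha$ has limits at both ends of the interval, and put $\beta_b:=\alpha(m_b)\delta_b$. Then
\[
\lim_{n\to\infty}\ \max_{b\in\{0,1\}^n}\TV\big(\widehat T_b,\ E_{\beta_b}(\Gamma_{\omega(b)}(X))\big)=0 .
\]
Moreover, there is $c_F>0$ such that, for all large $n$, each of the $N$ virtual runtimes is at Kolmogorov distance at least $c_F$ from every symmetric law.
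\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:width}, $\delta_b\to0$ if and only if $\nu(b)\to\infty$. So by (i) and (ii), the shape along a sequence of indices is asymptotically independent of $F$ if and only if $\nu(b)\to\infty$. The possible limits along such sequences are exactly the laws $G_\omega$. Indeed, this family is compact, and $G_\omega$ is reached by placing $(10)^k$ before the suffix of $\omega$ of length $k$.
\end{remark}

\begin{example}[Workers in the bulk]
If $\eta\le F(m_b)\le1-\eta$, then \eqref{eq:contract} gives $\delta_b\le(22+2\ln(1/\eta))/n$. So the error in (i) is $O(1/\log N)$ for all such workers, while it is $N^{-\gamma+o(1)}$ for a typical one. The slower rate is attained by $b=1^k0^{w}$ with $w=2^k$. In this case $P_b(y)=1-(1-y^w)^{2^w}$, so $F(m_b)\to1/2$, and \eqref{eq:width} gives $\delta_b\ge1/(2n)$.
\end{example}

\subsection{Workers with Different Distributions}
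Polarization of non-identical channels was studied in \cite{alsan,mahdavifar}, and the corresponding question for runtimes was raised in \cite{pilanci}. We consider a pool of machines assigned to tasks at random. The CDFs $F^{(1)},\ldots,F^{(N)}$ of the workers are i.i.d.\ random functions with mean $F$, and given them the runtimes are independent. Let $\widetilde F_b$ be the CDF of $T_b$ \emph{given} $F^{(1)},\ldots,F^{(N)}$, and let $F_b=P_b\circ F$ as before.

\begin{theorem}\label{thm:hetero}
Suppose that $F$ is continuous, and that for some $\rho<1$ we have $\operatorname{Var}F^{(1)}(t)\le\rho F(t)(1-F(t))$ for all $t$. Then, for every $b$,
\[
\E\,\KS(\widetilde F_b,F_b)\le3\Big(\frac{\bar\delta_b}{1-\rho}\Big)^{1/3}.
\]
\end{theorem}

The Kolmogorov distance is unchanged by rescaling. Hence $\widetilde F_b$ and $F_b$ have the same limiting shape, with the same centering and scale, whenever $\nu(b)\to\infty$. The condition $\rho<1$ cannot be dropped, since $\widetilde F_b$ is a step function when each machine has a deterministic runtime. Theorems~\ref{thm:every} and~\ref{thm:hetero} are proved in Section~\ref{sec:proofs}.

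\section{Conclusion}
We have found the exact rate and the fluctuation law in the Dirac limit theorem of computational polarization. The polarized distributions are universal, but they do not have a single limiting shape. Their limits form a Cantor set that contains the Gumbel laws and the minimax tree laws and avoids the Gaussian. We do not have a closed form for $\sigma$, and the distances to the symmetric laws come from compactness and are not explicit. Our results concern individual virtual workers. The limit law of the overall runtime, which is a maximum over many dependent virtual workers, is not determined here.

\section{Proofs}\label{sec:proofs}
The classical results used below are stated in the Appendix. We begin with two lemmas. It is convenient to extend the fair bits to a two-sided sequence $(b_k)_{k\in\mathbb Z}$.

\begin{lemma}\label{lem:random}
The limits $\xi_k:=\lim_{m\to\infty}g_{b_{k+1}\cdots b_m}(0)$ exist almost surely, have CDF $\Lambda$, and satisfy $\xi_{k-1}=g_{b_k}(\xi_k)$. Almost surely, $\bar\delta_n$ decays exponentially, $|\xi_n|\le2\ln n$ for large $n$, and
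\[
\delta_{b_1\cdots b_n}=2^{-\gamma n+o(n)},\qquad \delta_{b_{1-n}\cdots b_0}=2^{-\gamma n+o(n)}.
\]
Moreover, $(\ln\delta_n+\gamma\ln N)/\sqrt n$ converges in distribution to a centered normal law with variance $\sigma^2>0$.
\end{lemma}
\begin{proof}
Split $b_1\cdots b_n$ into disjoint pairs. Each pair equals $10$ with probability $1/4$, so \eqref{eq:width} gives
\begin{equation}\label{eq:mean}
\E\bar\delta_n\le(11/12)^{\lfloor n/2\rfloor}.
\end{equation}
By the Borel--Cantelli lemma, $\bar\delta_n$ decays exponentially almost surely. Consecutive terms of $g_{b_1\cdots b_n}(0)$ differ by at most $\bar\delta_n$, so the limits exist, and the recursion follows by continuity. The variable $g_{b_1\cdots b_n}(X)$ has CDF $\Lambda$, because $(\pi_0(y)+\pi_1(y))/2=y$. It converges to $\xi_0$, so each $\xi_k$ has CDF $\Lambda$. The bound on $|\xi_n|$ follows from Borel--Cantelli.

By \eqref{eq:h}, $g_1'(x)=(1+\sqrt{\Lambda(x)})/2$. By symmetry, for both values of $i$,
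\[
\E\ln g_i'(X)=\int_0^1\ln\frac{1+\sqrt u}{2}\,du=\frac12-\ln2=-\gamma\ln2 .
\]
Put $\zeta(i,x):=\ln g_i'(x)+\gamma\ln2$. This function is bounded and Lipschitz in $x$. Since $b_k$ is independent of $\xi_k$, the variable $\zeta(b_k,\xi_k)$ has mean zero. The chain rule at $\xi_n$ and \eqref{eq:poly} give
\begin{equation}\label{eq:birkhoff}
\ln\delta_n+\gamma\ln N=\sum_{k=1}^n\zeta(b_k,\xi_k)+O(\ln\jb{\xi_n}).
\end{equation}
The ergodic theorem gives the first almost sure rate. The second follows in the same way, using the chain rule at $\xi_0$ and the inverse shift.

For the central limit theorem we use Gordin's martingale approximation \cite{gordin}. Let $\mathcal Ku:=(u\circ g_0+u\circ g_1)/2$ and $\bar\zeta:=(\zeta(0,\cdot)+\zeta(1,\cdot))/2$. The function $\mathcal K^j\bar\zeta$ has mean zero under $\Lambda$, and by \eqref{eq:mean} its Lipschitz constant decays exponentially in $j$. Hence $u:=\sum_{j\ge0}\mathcal K^j\bar\zeta$ is a Lipschitz function with $u-\mathcal Ku=\bar\zeta$. The variables
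\[
M_k:=\zeta(b_k,\xi_k)+u(\xi_{k-1})-u(\xi_k)
\]
are stationary, ergodic and square integrable, and $\E[M_k\mid b_{k+1},b_{k+2},\ldots]=0$. So they are martingale differences in reversed time. The sum in \eqref{eq:birkhoff} differs from $M_1+\cdots+M_n$ by the tight term $u(\xi_n)-u(\xi_0)$. The martingale central limit theorem now gives the limit, with $\sigma^2=\E M_1^2$.

Suppose that $\sigma=0$. By continuity, $\zeta(i,x)=u(x)-u(g_i(x))$ for all $i$ and $x$. Summing over an orbit of period two shows that $\pi_0\circ\pi_1$ has derivative $2^{2\gamma}=4/e$ at any fixed point in $(0,1)$. But $(\sqrt5-1)/2$ is a fixed point with derivative $6-2\sqrt5\ne4/e$.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $\Gamma$ be a regular normalized bijection of $\R$, and let $\psi$ be normalized. If $|\cN\psi(x)-\cN\Gamma(x)|\le\epsilon\jb{x}^B$ for all $x$, where $B\ge0$, then $\TV(\psi(X),\Gamma(X))\le C_B\,\epsilon$.
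\end{lemma}
\begin{proof}
In this proof constants may depend on $B$, and we may assume that $\epsilon$ is small. Let $|x|\le L:=\ln(1/\epsilon)$, so that each quantity $\epsilon\jb{x}^C$ below is at most $1$. Integrating the hypothesis gives $|\ln(\psi'(x)/\Gamma'(x))|\le\epsilon\jb{x}^C$. By \eqref{eq:poly}, it follows that $|\psi(x)-\Gamma(x)|\le\epsilon\jb{x}^C$. Put $\tau:=\Gamma^{-1}\circ\psi$. Since $\Gamma'\ge\jb{x}^{-C}$ on $[x-1,x+1]$, we get $|\tau(x)-x|\le\epsilon\jb{x}^C$.

Now $\tau'=\psi'/(\Gamma'\circ\tau)$, and both $\ln\Gamma'$ and $\ln\Lambda'$ are Lipschitz. Therefore
\[
\Big|\frac{(\Lambda\circ\tau)'(x)}{\Lambda'(x)}-1\Big|\le\epsilon\jb{x}^C\qquad\text{for }|x|\le L .
\]
A change of variables gives
\[
\TV(\psi(X),\Gamma(X))=\TV(\tau(X),X)=\int\big(\Lambda'-(\Lambda\circ\tau)'\big)_+\le\prob{|X|>L}+\epsilon\,\E\jb{X}^C\le C\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
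The function $\varphi$ is monotone and $\xi_0$ has a density. So $\varphi$ is almost surely differentiable at $\xi_0$. Put $t^*:=\varphi(\xi_0)$ and $\kappa:=\varphi'(\xi_0)$. The variable $t^*$ has CDF $F$, and part (i) will show that it is the location of the Dirac limit. If $F$ has a density, then almost surely $0<F'(t^*)<\infty$, and differentiating $F\circ\varphi=\Lambda$ gives the formula for $\kappa$.

Fix a path on which $\varphi$ is differentiable at $\xi_0$ and the almost sure conclusions of Lemma~\ref{lem:random} hold. Write $b=b_1\cdots b_n$ and $Y=g_b(X)$, and let $\E_X$ and $\mathbb P_X$ refer to $X$ alone. Since $\xi_0=g_b(\xi_n)$, \eqref{eq:poly} gives
\begin{equation}\label{eq:spread}
\E_X|Y-\xi_0|+|g_b(0)-\xi_0|\le\delta_n\jb{\xi_n}^C .
\end{equation}
Let $R(y):=\varphi(y)-t^*-\kappa(y-\xi_0)$. We claim that
\begin{equation}\label{eq:remainder}
\E_X|R(Y)|+|R(g_b(0))|=o\big(\delta_n\jb{\xi_n}^C\big).
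\end{equation}
Given $\epsilon>0$, choose $\eta>0$ such that $|R(y)|\le\epsilon|y-\xi_0|$ whenever $|y-\xi_0|\le\eta$. We have $g_b(0)\to\xi_0$ and $\delta_n\ge1/N$. In view of \eqref{eq:spread}, it is enough to show that the event $|Y-\xi_0|>\eta$ contributes $o(1/N)$ to $\E_X|R(Y)|$.

Since $|Y-\xi_0|\le\bar\delta_n|X-\xi_n|$,
\[
\mathbb P_X[|Y-\xi_0|>\eta]\le2\exp\big(|\xi_n|-\eta/\bar\delta_n\big),
\]
which decays faster than every power of $N$. Next, $1-\pi_1(y)\le2(1-y)$ and $1-\pi_0(y)=(1-y)^2$. So $1-F_b\le N^2(1-F)^2$ as soon as $b$ contains a zero. If $\mu$ is the mean of $F$, then $t(1-F(t))\le\mu$, and hence
\[
\E_X\varphi(Y)^2=\int_0^\infty2t(1-F_b(t))\,dt\le2N^2\mu^2 .
\]
Also $\E_XY^2\le N\,\E X^2$, because the average of $\E_X g_b(X)^2$ over all $N$ words is $\E X^2$. Thus $\E_XR(Y)^2=O(N^2)$, and the Cauchy--Schwarz inequality proves \eqref{eq:remainder}.

\emph{Part (i).} The rate of $\delta_n$ is in Lemma~\ref{lem:random}. By \eqref{eq:rep}, \eqref{eq:spread} and \eqref{eq:remainder},
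\[
\|F_n-F_\infty\|_{L_p}^p\le\|F_n-F_\infty\|_{L_1}=\E_X|\varphi(Y)-t^*|\le(\kappa+o(1))\,\delta_n\jb{\xi_n}^C .
\]
The upper bound follows, since $|\xi_n|\le2\ln n$ for large $n$.

For the lower bound let $\kappa>0$, and suppose first that $\xi_n\le0$. On the interval $[t^*,\varphi(g_b(1)))$ we have $F_\infty=1$ and $F_n\le\Lambda(1)<3/4$. Since $g_b(1)\to\xi_0$, this interval has length $(\kappa+o(1))(g_b(1)-\xi_0)$. Finally $g_b(1)-\xi_0\ge g_b(1)-g_b(0)\ge c\delta_n$. If $\xi_n>0$, use the interval $[\varphi(g_b(-1)),t^*)$ in the same way.

\emph{Part (ii).} Let $\omega^{(n)}:=\cdots b_{n-1}b_n$. The $L_1$ distance between two CDFs is at most the mean distance under any coupling. Therefore
\[
\big\|F_n(m_n+\delta_n\,\cdot\,)-G_{\omega^{(n)}}(\,\cdot\,/\kappa)\big\|_{L_1}
\le\frac{\E_X|R(Y)|+|R(g_b(0))|}{\delta_n}+\kappa\,\E_X\big|\widehat g_b(X)-\Gamma_{\omega^{(n)}}(X)\big| .
\]
The first term tends to zero in probability, by \eqref{eq:remainder} and the tightness of $\xi_n$. The second tends to zero by \eqref{eq:cauchy}, \eqref{eq:chain} and dominated convergence, with \eqref{eq:poly} providing the bound. For the same reason, $(\kappa,\omega)\mapsto G_\omega(\cdot/\kappa)$ is continuous in the $L_1$ distance.

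Put $Z_n:=(\ln\delta_n+\gamma\ln N)/(\sigma\sqrt n)$. It remains to show that $((t^*,\kappa),Z_n,\omega^{(n)})$ converges in distribution to the independent triple $((t^*,\kappa),Z,\Omega)$. Fix $k$ and write $b=uvw$, where $u$ and $w$ have length $k$. By the chain rule, the bounds $1/2<g_i'<1$ and $|g_w(0)|\le k$, and \eqref{eq:poly}, the difference $\ln\delta_b-\ln\delta_v$ is bounded in terms of $k$ alone. The words $u,v,w$ are independent. So by Lemma~\ref{lem:random}, $Z_n$ converges to $Z$ conditionally on any values of $u$ and $w$. As $k\to\infty$, the pair $(t^*,\kappa)$ is approximated in probability by functions of $u$, and $w$ determines $\omega^{(n)}$ to any accuracy. This proves the joint convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
For $\omega=\omega'v$, equation \eqref{eq:factor} gives
\begin{equation}\label{eq:functional}
G_\omega=P_v\circ\Lambda\circ H^{-1}=P_v\circ G_{\omega'}\circ\ell
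\end{equation}
on $\R$, where $\ell$ is an increasing affine map. Let $\bar\omega$ denote $\omega$ with all bits complemented. Since $g_0(x)=-g_1(-x)$, the law $G_{\bar\omega}$ is the reflection of $G_\omega$ about $0$.

\emph{Part (i).} The function $\Lambda$ maps the strip $\Sigma=\{z:|\operatorname{Im}z|<\pi\}$ conformally onto $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. The inverse branches $\sqrt y$ and $1-\sqrt{1-y}$ of $\pi_1$ and $\pi_0$ map this slit plane injectively into itself. So every $g_b$ extends to a univalent map of $\Sigma$ into itself. By compactness of the normalized univalent functions, every $\Gamma_\omega$ extends to a univalent function on $\Sigma$, and so does $H$.

Apply the Koebe theorem to $H$ on the disc of radius $\pi$ about $g_v(0)$. It shows that $H(\Sigma)$ contains the disc of radius $\pi/(4\delta_v)$ about $0$. On this disc, the first formula in \eqref{eq:functional} is a holomorphic extension of $G_\omega$, and $\Lambda\circ H^{-1}$ has no critical point. The critical values of $P_v$ lie in $\{0,1\}$, because each $\pi_i$ fixes $0$ and $1$ and has its critical value among them. If $\omega$ has infinitely many zeros and infinitely many ones, then $\delta_v\to0$ as $v$ grows, by \eqref{eq:width}. The discs then exhaust the plane, which proves (i) for these words.

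The variable $g_{1^n}(X)$ has CDF $\Lambda^N$, and $\Lambda(x+\ln N)^N\to\exp(-e^{-x})$. By convergence of types, $G_{\cdots111}$ has the type of $\exp(-e^{-x})$, which is entire and has no critical point. Reflection and the second formula in \eqref{eq:functional} cover all remaining words.

\emph{Part (ii).} The distance bound follows from \eqref{eq:cauchy} and Lemma~\ref{lem:tv}. To distinguish the types, we show that
\[
\text{the last bit of $\omega$ is $0$}\iff\text{$G_\omega$ has a simple zero in $\mathbb C$.}
\]
Write $\omega=\omega'i$ and $J=G_{\omega'}\circ\ell$, so that $G_\omega=\pi_i\circ J$ on $\mathbb C$. If $i=1$, then $G_\omega=J^2$ has no simple zero. If $i=0$, then $G_\omega=J(2-J)$. By \eqref{eq:functional} again, $J=\pi_j\circ J_1$ for a bit $j$ and a nonconstant entire function $J_1$. The equation $\pi_j(y)=2$ has two distinct roots, and by Picard's theorem $J_1$ takes at least one of them. Thus $J(z)=2$ for some $z$. Since $2$ is not a critical value of $J$, the point $z$ is a simple zero of $G_\omega$.

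So the type of $G_\omega$ determines the last bit $i$. It then determines the type of $G_{\omega'}$, because $\pi_i$ is a bijection of $[0,1]$. By induction it determines $\omega$. The map $\omega\mapsto G_\omega$ is therefore a continuous injection of a Cantor set, and hence a homeomorphism onto its image.

\emph{Part (iii).} Since $\bar\omega\ne\omega$, part (ii) shows that no $G_\omega$ is symmetric. Let $G$ be any continuous CDF with a unique median. If $G$ is within Kolmogorov distance $\epsilon$ of a law symmetric about $a$, then
\[
|G(a+x)+G(a-x)-1|\le2\epsilon\qquad\text{for all }x .
\]
If this holds for arbitrarily small $\epsilon$, then taking $x=0$ forces the centers $a$ to tend to the median, and $G$ is symmetric. So the distance from $G_\omega$ to the set of symmetric laws is positive. It is a continuous function of $\omega$ on a compact space, so it has a positive minimum.

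\emph{Part (iv).} Let $v$ be the suffix of $\omega$ of length $k\ge2$, and let $j$ be its number of ones. For $x\le0$, \eqref{eq:h} gives $|h_i(x)-2^ix|\le\ln3$. Apply the maps $h_i$ along $v$, starting from $-2k$. By induction, the value after $m\le k$ steps, divided by $2$ for each one met so far, is within $m\ln3<2k$ of $-2k$. In particular it stays negative. Hence
\[
z_k:=g_v^{-1}(-2k)\in[-4k2^j,\,-k2^{j-1}].
\]
By \eqref{eq:factor}, $\Gamma_\omega(z_k)=H(-2k)$. Since $H$ is regular and $|g_v(0)|\le k$, \eqref{eq:poly} shows that $x_k:=-\Gamma_\omega(z_k)$ lies between $k^{-C}/\delta_v$ and $k^C/\delta_v$.

For almost every $\omega$ we have $j=k/2+o(k)$, and $\delta_v=2^{-\gamma k+o(k)}$ by Lemma~\ref{lem:random}. Thus
\[
x_k=2^{\gamma k+o(k)},\qquad -\ln G_\omega(-x_k)=-\ln\Lambda(z_k)=2^{k/2+o(k)} .
\]
Monotonicity of $G_\omega$ gives the left tail for all large $x$. The right tail follows by reflection.
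\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Differentiating $F\circ\varphi=\Lambda$ gives $\varphi'=(F(1-F)/F')\circ\varphi$, and hence $\cN\varphi=\alpha\circ\varphi$. Similarly $(\varphi\circ g_b)'(0)=1/(4F_b'(m_b))$. So $\widehat T_b$ has the law of $\psi_b(X)$, where $\psi_b$ is the normalization of $\varphi\circ g_b$, and
\begin{equation}\label{eq:psi}
\cN\psi_b=\cN g_b+(\alpha\circ\varphi\circ g_b)\,\delta_b\,\widehat g_b{}' .
\end{equation}

\emph{Part (i).} By \eqref{eq:psi}, \eqref{eq:cauchy} and \eqref{eq:poly}, we have $|\cN\psi_b(x)-\cN\Gamma_{\omega(b)}(x)|\le(A+C_0)\delta_b\jb{x}^C$. Now apply Lemma~\ref{lem:tv}.

\emph{Part (ii).} The two base distributions have $\varphi(x)=e^{x/j}$ and $\alpha=1/j$, for $j=2,3$. Let $\chi_j$ be the normalization of $e^{g_b/j}$. On $[-2,2]$ the derivatives $\chi_j'$ lie between two positive absolute constants, and $\chi_2'/\chi_3'=\exp(\delta_b\widehat g_b/6)$. Therefore $\chi_2(1)\ge\chi_3(1)+c\delta_b$ and $|\chi_2(-1)|\le|\chi_3(-1)|$. It follows that the affine invariant
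\[
q(\chi):=\frac{\chi(1)-\chi(0)}{\chi(0)-\chi(-1)}
\]
satisfies $q(\chi_2)\ge q(\chi_3)+c\delta_b$.

Let $\chi$ be an increasing affine image of $\chi_2$, and put $\epsilon=\KS(\chi(X),\chi_3(X))$. Since $\delta_b\le1$, we may assume that $\epsilon$ is below a small absolute constant. Comparing quantiles gives $|\chi(x)-\chi_3(x)|\le C\epsilon$ for $x\in\{-1,0,1\}$. Hence $|q(\chi_2)-q(\chi_3)|\le C\epsilon$, and so $\epsilon\ge c\delta_b$.

\emph{Part (iii).} We use the following observation. If $\psi^{(k)}$ and $\psi$ are normalized and $\cN\psi^{(k)}\to\cN\psi$ locally uniformly, then $\psi^{(k)}(X)\to\psi(X)$ in total variation. Indeed, by \eqref{eq:chain} the densities converge at every point in the range of $\psi$, and Scheff\'e's lemma applies.

Take any sequence of words $b$ whose lengths $n$ tend to infinity. Pass to a subsequence along which $\omega(b)\to\omega$, $\beta_b\to\beta$, and $y_b:=g_b(0)$ converges in $[-\infty,\infty]$. We claim that
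\[
\delta_b\,\alpha(\varphi(g_b(x)))\to\beta\qquad\text{locally uniformly in }x .
\]
If the limit of $y_b$ is finite, then $\delta_b\le V(y_b)/n\to0$, and the claim holds with $\beta=0$. Otherwise $|g_b(x)-y_b|\le\jb{x}^C$ shows that $\alpha(\varphi(g_b(x)))$ and $\alpha(m_b)=\alpha(\varphi(y_b))$ have the same limit, and the claim holds again.

By \eqref{eq:psi} and \eqref{eq:cauchy}, it follows that $\cN\psi_b$ converges locally uniformly to $\cN\Gamma_\omega+\beta\Gamma_\omega'=\cN(E_\beta\circ\Gamma_\omega)$. The functions $\cN(E_{\beta_b}\circ\Gamma_{\omega(b)})$ have the same limit. By the observation, the distance in (iii) tends to zero along the subsequence. Since the original sequence was arbitrary, the maximum tends to zero.

The observation also shows that the laws of $E_\beta(\Gamma_\omega(X))$ with $|\beta|\le A$ form a compact set. Each has a continuous CDF and a unique median. None is symmetric: for $\beta=0$ this is Theorem~\ref{thm:laws}, and for $\beta\ne0$ the support is a half-line. As in the proof of Theorem~\ref{thm:laws}(iii), this set is at a positive distance from the symmetric laws. This proves the last assertion.
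\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
We use a second moment recursion of the kind that Bastani Parizi and Telatar \cite{bt} used for correlations between erasure events. Fix $t$ with $0<F(t)<1$. The value $\widetilde F_{b_1\cdots b_k}(t)$ has mean $y_k:=F_{b_1\cdots b_k}(t)$. Write its variance as $\rho_ky_k(1-y_k)$, so that $\rho_0\le\rho$.

If $b_{k+1}=1$, the next value is the product of two independent copies, so its second moment is $(y_k^2+\rho_ky_k(1-y_k))^2$. With $a:=h_{b_{k+1}}'(\Lambda^{-1}(y_k))=2/(1+y_k)$, this gives
\[
\rho_{k+1}=\rho_k-(a-1)\rho_k(1-\rho_k).
\]
By symmetry the same recursion holds if $b_{k+1}=0$, with $a=h_0'(\Lambda^{-1}(y_k))$. Consequently
\[
\frac{\rho_{k+1}}{1-\rho_{k+1}}=\frac{\rho_k}{1-\rho_k}\Big(1-\frac{a-1}{1+(a-1)\rho_k}\Big)\le\frac1a\cdot\frac{\rho_k}{1-\rho_k}.
\]
The product of the $n$ factors $1/a$ is a value of $g_b'$. Hence $\operatorname{Var}\widetilde F_b(t)\le\epsilon:=\bar\delta_b/(1-\rho)$.

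We may assume that $\epsilon<1$. Let $m=\lceil\epsilon^{-1/3}\rceil$, and choose points $t_j$ with $F_b(t_j)=j/m$ for $0<j<m$. By monotonicity,
\[
\E\,\KS(\widetilde F_b,F_b)\le\frac1m+\E\max_j|\widetilde F_b(t_j)-F_b(t_j)|\le\frac1m+\sqrt{m\epsilon}\le3\epsilon^{1/3}.\qedhere
\]
\end{proof}

\appendix
Besides the ergodic theorem, Scheff\'e's lemma and the almost everywhere differentiability of monotone functions, we use the following classical results.

\emph{Martingale central limit theorem \cite{billingsley}.} If $(M_k)$ is a stationary ergodic martingale difference sequence with $\E M_1^2=\sigma^2<\infty$, then $(M_1+\cdots+M_n)/\sqrt n$ converges in distribution to a centered normal law with variance $\sigma^2$. By stationarity, the same conclusion holds for martingale differences in reversed time.

\emph{Convergence of types \cite{feller}.} If two increasing affine normalizations of the same sequence of laws have nondegenerate limits, then the two limits have the same type.

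\emph{Univalent functions \cite{duren}.} Let $\Sigma\ne\mathbb C$ be a simply connected domain containing $0$. The univalent functions $\psi$ on $\Sigma$ with $\psi(0)=0$ and $\psi'(0)=1$ form a compact family under locally uniform convergence. The Koebe theorem states that if $H$ is univalent on the disc of radius $s$ about $y$, then its image contains the disc of radius $s|H'(y)|/4$ about $H(y)$.

\emph{Picard's theorem.} A nonconstant entire function omits at most one complex value.

\end{document}
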